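\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\title{Null controllability and unique continuation\\ for the heat equation with a\\ time-dependent integral term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oY}{\overline{Y}}

\begin{document}
\maketitle

\begin{abstract}
We determine how regular a time-dependent integral kernel must be in order to preserve the null controllability of the heat equation. Regularity is measured by a weight $e^{w(-\Delta)}$. Under the geometric control condition, and in particular in dimension one, the necessary and sufficient condition is $\int^\infty d\lambda/(\lambda w(\lambda))<\infty$. Thus every Gevrey class suffices, whereas $C^\infty$ does not. For a rectangle controlled from a strip the condition becomes $\int^\infty d\lambda/w(\lambda)^3<\infty$, and the critical Gevrey order is $3/2$. In both cases we find, up to a constant factor, the time needed to control all kernels of a given small size. The main tool is a Carleman inequality whose weight depends only on time.
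\end{abstract}

\tableofcontents

\section{Introduction}

\noindent{\sc Motivation.}
The heat equation on a smooth bounded domain can be driven to rest in any time by a force supported in any nonempty open set~\cite{LR,FI}. This remains true after adding a bounded potential, because a Carleman inequality absorbs local terms of order zero. The argument breaks down for a term which is nonlocal in space. The Carleman weight varies from point to point, and an integral operator moves mass from places where the weight is small to places where it is large.

When the kernel of the integral operator is independent of time, spectral methods are available. Kernels which depend on time appear as soon as one linearizes a nonlinear nonlocal equation, and much less is known about them. The recent survey~\cite[\S2]{CCEM} asks for a sufficient condition for controllability which is intrinsic to the kernel. We give such a condition in two basic geometric settings, and we prove that it is optimal in both.

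\medskip

\noindent{\sc The equation.}
Let $\Omega\subset\R^d$ be bounded, open and connected. Let $\omega\subset\Omega$ be open and nonempty, with $\Omega\setminus\overline\omega\neq\emptyset$. We denote by $A=-\Delta$ the Dirichlet Laplacian, by $B$ the multiplication by $1_\omega$, and by $\|\cdot\|$ the norm of $L^2(\Omega)$. We identify a real kernel $K\in L^\infty(0,T;L^2(\Omega\times\Omega))$ with the corresponding family of Hilbert--Schmidt operators $K(t)$, and we consider
\begin{equation}\label{eq:main}
\p_t y-\Delta y+\int_\Omega K(t,x,x')\,y(t,x')\,dx'=1_\omega v,\qquad y|_{\p\Omega}=0.
\end{equation}
The equation is \emph{null controllable in time $T$} if, for every $y(0)\in L^2(\Omega)$, some $v\in L^2((0,T)\times\Omega)$ gives $y(T)=0$. It is \emph{approximately controllable in time $T$} if the attainable states $y(T)$ are dense. Both properties can be read on the adjoint equation
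\begin{equation}\label{eq:adj}
u'+Au+K(T-t)^*u=0,\qquad u\in C([0,T];L^2(\Omega)).
\end{equation}
By duality~\cite{DR}, null controllability is equivalent to the inequality
\begin{equation}\label{eq:obs}
\|u(T)\|\le C\|Bu\|_{L^2(0,T)}
\end{equation}
for all solutions of~\eqref{eq:adj}, and the control can then be chosen of norm at most $C\|y(0)\|$. Approximate controllability is equivalent to the unique continuation property $Bu\equiv0\Rightarrow u(0)=0$.

\medskip

\noindent{\sc The geometry.}
We consider two situations.
\begin{itemize}
\item[(G)] \emph{Geometric control.} The domain $\Omega$ is smooth, and there exist $T_*,C>0$ such that all solutions of $\phi''+A\phi=0$ satisfy
$$
\|\phi(0)\|+\|A^{-1/2}\phi'(0)\|\le C\|B\phi\|_{L^2(0,T_*)}.
$$
This holds under the geometric control condition of Bardos, Lebeau and Rauch~\cite{BLR}. If $d=1$ it holds for every $\omega$.
\item[(C)] \emph{Cylinders.} We have $\Omega=\Omega_0\times(0,\pi)$ and $\omega=\omega_0\times(0,\pi)$, where $(\Omega_0,\omega_0)$ satisfies (G). The simplest example is a rectangle controlled from a strip.
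\end{itemize}

\medskip

\noindent{\sc The scale of regularity.}
A continuous nondecreasing function $w:[0,\infty)\to[0,\infty)$ is an \emph{admissible weight} if $\log\lambda=O(w(\lambda))$ as $\lambda\to\infty$ and if, for some $0<a<1/2$,
\begin{equation}\label{eq:weight}
\lambda^{-a}w(\lambda)\ \text{ is nonincreasing on }[1,\infty).
\end{equation}
In case (C) we also require $\lambda^{1/4}=O(w(\lambda))$. We set
$$
\|K\|_w:=\operatorname*{ess\,sup}_{0<t<T}\big\|e^{w(A)}K(t)\big\|_{\HS}.
$$
This norm imposes regularity in $x$ only, and none in $t$ or $x'$. For example, suppose $K$ is uniformly Gevrey of order $\rho>1$ in $x$, with $x$-support in a compact subset of $\Omega$. Then $\|K\|_w<\infty$ for $w(\lambda)=\lambda^a$ and $a<1/(2\rho)$.

For $0<\eps\le1$ we write $L:=\log(1/\eps)$ and define
\begin{equation}\label{eq:theta}
\vartheta(\eps):=\int_1^\infty\frac{d\lambda}{\lambda\,(w(\lambda)+L)}\ \text{ in case (G)},\qquad
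\vartheta(\eps):=\int_1^\infty\frac{d\lambda}{(w(\lambda)+L)^3}\ \text{ in case (C)}.
\end{equation}
We call $w$ an \emph{Osgood weight} if the relevant integral is finite. This property does not depend on $\eps$.

\medskip

\noindent{\bf Theorem~A.} {\it Assume {\rm(G)} or {\rm(C)}, and let $w$ be admissible. There exist $c,C,\eps_0>0$ such that the following holds for $0<\eps\le\eps_0$ and $0<T<\infty$.
\begin{itemize}
\item[(a)] If $T\ge C\vartheta(\eps)$, then~\eqref{eq:main} is null controllable in time $T$ for every kernel with $\|K\|_w\le\eps$.
\item[(b)] If $T<c\,\vartheta(\eps)$, there is a kernel with $\|K\|_w\le\eps$ for which~\eqref{eq:main} is neither null controllable nor approximately controllable in time $T$. This kernel is smooth in all variables and symmetric, it has rank at most two, and it satisfies $\|e^{w(A)}K(t)e^{w(A)}\|_{\HS}\le\eps$.
\end{itemize}}

Null controllability is therefore stable under small kernels if and only if $w$ is Osgood. Here are three special cases.
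\begin{itemize}
\item \emph{Gevrey kernels.} In case (G), every weight $w=\lambda^a$ is Osgood. The time needed to control all kernels of size $\eps$ is positive, and comparable to
$$
\frac{\log\log(1/\eps)}{\log(1/\eps)}.
$$
\item \emph{Smooth kernels.} The weight $w=\log(C+\lambda)\log\log(C+\lambda)$, with $C$ large, is not Osgood. Part~(b), with the first integral in~\eqref{eq:theta}, requires no assumption on $(\Omega,\omega)$. Hence in every geometry and for every $T$, controllability is destroyed by kernels which are arbitrarily small in $L^\infty(0,T;C^N(\Omega\times\Omega))$, for any prescribed $N$.
\item \emph{Rectangles.} In case (C), the weight $\lambda^a$ is Osgood exactly when $a>1/3$, which corresponds to Gevrey order less than $3/2$. The critical time is then comparable to $(\log(1/\eps))^{1/a-3}$.
\end{itemize}
For the free heat equation, the position of $\omega$ has no effect on controllability. Theorem~A shows that it does determine which perturbations are tolerated.

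\medskip

\noindent{\sc Large kernels.}
Let $\cK_w$ be the Banach space of kernels such that $t\mapsto e^{w(A)}K(t)$ is continuous from $[0,T]$ to the Hilbert--Schmidt operators. A property is \emph{generic} if it holds on a countable intersection of dense open sets.

\medskip

\noindent{\bf Theorem~B.} {\it Assume {\rm(G)} or {\rm(C)}, and let $w$ be admissible.
\begin{itemize}
\item[(a)] Suppose $w$ is Osgood. If $\|K\|_w<\infty$ and~\eqref{eq:main} is approximately controllable in some time $T'<T$, then it is null controllable in time $T$. For a generic $K\in\cK_w$, it is null controllable in every time $T'\in(0,T]$.
\item[(b)] Suppose $w$ is not Osgood. For a generic $K\in\cK_w$, equation~\eqref{eq:main} is approximately controllable in every time $T'\in(0,T]$, and null controllable in none.
\end{itemize}}

\medskip

\noindent{\sc Earlier work.}
The controllability of~\eqref{eq:main} was first studied by Fern\'andez-Cara, L\"u and Zuazua~\cite{FLZ}, for analytic kernels independent of time. Their main hypothesis corresponds to $w=R\sqrt\lambda$ with $R$ large. Lissy and Zuazua~\cite{LZ} treated systems. Ervedoza, Le Balc'h and Tucsnak~\cite{ELT} and Olive~\cite{Ol} obtained null controllability for time-independent kernels with the Fattorini--Hautus test in place of analyticity. In dimension one, the moment method of Micu and Takahashi~\cite{MT} covers every time-independent $L^2$ kernel which passes this test, as observed in~\cite[Remark~5.2]{Ol}. By Theorem~B(b), this last result has no analogue for time-dependent kernels, even for those which are smooth in $x$.

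Time-dependent kernels were considered by Biccari and Hern\'andez-San\-ta\-mar\'{\i}a~\cite{BH}, under the assumption that $K(t)$ vanishes exponentially fast as $t\to T$. The survey~\cite{CCEM} points out a gap in that proof, and notes that the corrected assumption involves the large parameter of the Carleman inequality. The paper~\cite{BH} also contains an example, due to G\'erard, of a bounded kernel for which unique continuation fails. For abstract systems, the instability of null controllability under small perturbations was known to Dolecki and Russell~\cite{DR}.

Our positive results require neither decay in time nor analyticity. To our knowledge they are the first for general kernels of this kind, even when $d=1$.

\medskip

\noindent{\sc Integro-differential inequalities.}
Theorem~A(a) is a consequence of the following statement, in which no kernel appears.

\medskip

\noindent{\bf Theorem~C.} {\it Let $\eps$ and $T$ be as in Theorem~A(a). There is a constant such that~\eqref{eq:obs} holds for all $u\in C([0,T];L^2(\Omega))$ satisfying
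$$
\|u'(t)+Au(t)\|\le\eps\,\|e^{-w(A)}u(t)\|\qquad\text{for almost every }t.
$$
If such a function vanishes on $(0,T)\times\omega$, it vanishes identically.}

\medskip

We prove this with a Carleman inequality whose weight $e^{g(t)}$ does not depend on $x$, so that it commutes with $K(t)$. Weights of one variable are classical for abstract differential inequalities~\cite{AN}. Bourgeois and Oancea~\cite[\S3]{BO} used such a weight to absorb an integral term in an elliptic inequality. In our situation $g$ has to be concave, which is the wrong sign for the usual commutator argument. We compensate for this with the observation on $\omega$. By analytic continuation in time, it gives access to the Schr\"odinger group, and the observability of this group allows a concavity of size $g''\approx-g'\,w(g')$ in case (G). The Osgood condition says that $g'$ then comes down from $+\infty$ in finite time. For autonomous equations, a relation between Schr\"odinger-type resolvent conditions and parabolic control was established by Duyckaerts and Miller~\cite{DM}.

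\medskip

\noindent{\sc Other geometries.}
We do not determine the threshold for an arbitrary pair $(\Omega,\omega)$. The proof of the positive results does cover one more case.
\begin{itemize}
\item[(N)] $\Omega$ is a closed connected surface of negative curvature, $A$ is its Laplacian, $\omega$ is any nonempty open set, and
$\vartheta(\eps):=\int_1^\infty\frac{(\log\lambda)^2\,d\lambda}{\lambda(w(\lambda)+L)}$.
\end{itemize}
Theorem~A(a), the first assertion of Theorem~B(a), and Theorem~C hold in case (N). We make no claim of optimality there.

\medskip

\noindent{\sc Structure of the paper.}
The Carleman inequality is Theorem~\ref{thm:carleman} in~\S\ref{sec:carleman}. In~\S\ref{sec:control} we deduce Theorems~A(a) and~C (Theorem~\ref{thm:small}) and the first assertion of Theorem~B(a) (Theorem~\ref{thm:large}). Theorem~A(b) is proved in~\S\ref{sec:failure} for case (G) and in~\S\ref{sec:cyl} for case (C). The generic statements in Theorem~B are proved in~\S\ref{sec:generic}.

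\section{A Carleman inequality for the heat equation}\label{sec:carleman}

In this section $A\ge0$ is any self-adjoint operator on a complex Hilbert space $H$, and $B$ is any operator on $H$ of norm at most $1$. We write $\Pi_I$ for the spectral projector of $A$ on an interval $I$. Solutions of $u'+Au=f$ are understood in the sense of Duhamel's formula, with $u$ continuous and $f$ essentially bounded.

\begin{definition}
Let $S\ge1$ and $\eta>0$. An {\bf $(S,\eta)$-profile} is a pair of continuous functions $W,\ell$ on an interval $[\Lambda,\infty)$, $\Lambda\ge1$, with the following properties.
\begin{itemize}
\item[(P1)] $W(\lambda)$ and $\lambda\ell(\lambda)$ are nondecreasing, while $W(\lambda)/\lambda$ and $\ell(\lambda)$ are nonincreasing.
\item[(P2)] $\lambda^{-1/2}\le\ell(\lambda)\le1$ and $1\le W(\lambda)\le\eta\lambda\ell(\lambda)$.
\item[(P3)] $T_0:=\int_\Lambda^\infty\ell(\lambda)^2W(\lambda)^{-1}\,d\lambda<\infty$.
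\item[(P4)] For $\lambda\ge\Lambda$ and $v$ in the range of $\Pi_{[3\lambda/4,\infty)}$,
$$
\|v\|\le e^{SW(\lambda)}\sup_{|\tau|\le S\ell(\lambda)}\|Be^{i\tau A}v\|.
$$
\end{itemize}
\end{definition}

Given a profile, we define $\lambda_t$ for $t>0$ by
$$
t=\int_{\lambda_t}^\infty\frac{\ell(\lambda)^2}{W(\lambda)}\,d\lambda\quad\text{if }t\le T_0,\qquad\lambda_t=\Lambda\quad\text{if }t\ge T_0.
$$
We abbreviate $W_t:=W(\lambda_t)$ and $\ell_t:=\ell(\lambda_t)$. For $T\ge2T_0$ we set
$$
g(t):=-\int_t^T\lambda_s\,ds,\qquad T_1:=T-\ell(\Lambda).
$$
Given $p\ge1$ and a solution of $u'+Au=f$ on $[0,T]$, we consider
$$
X(t):=e^{g(t)}\|u(t)\|,\qquad Y(t):=e^{g(t)+pW_t}\|f(t)\|,
$$
$$
Z(t):=e^{g(t)+pW_t}\|\Pi_{[0,\lambda_t/2]}u(t)\|.
$$
We denote by $\oX$ and $\oY$ the essential suprema of $X$ and $Y$ on $(0,T]$, and by $X_1$ the maximum of $X$ on $[T_1,T]$.

\begin{theorem}[Carleman inequality]\label{thm:carleman}
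For every $S\ge1$ there exist $p\ge1$ and $0<\eta\le1/32$ with the following property. For every $(S,\eta)$-profile and every $T\ge2T_0$ there is a constant $C$ such that, for all solutions of $u'+Au=f$ on $[0,T]$, the numbers $\oX,\oY$ are finite and
\begin{eqnarray}
\oX&\le&\oY+X_1+C\|Bu\|_{L^2(0,T)},\label{eq:C1}\\
Z(t)&\le&e^{-W_t}\,\oX+4\Lambda^{-1}\,\oY,\qquad0<t\le T_1.\label{eq:C2}
\end{eqnarray}
\end{theorem}

\begin{remark}[Structure of the proof]
On a window of radius $\ell_t$, the function $g$ differs from its tangent by at most $4W_t$ (Lemma~\ref{lem:window} below). For a linear weight, a solution with small source and small observation is smaller by a factor $e^{-6W_t}$ at the center of the window than at its maximum (Lemma~\ref{lem:local} below). The gain exceeds the loss, and this gives a maximum principle for $X$.
\end{remark}

\begin{proof}
Let $q$ be the constant of Lemma~\ref{lem:local}. We set
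$$
p:=2q+12,\qquad\eta:=\min\Big\{\frac1{2p+10},\frac1{4S+32}\Big\}.
$$

\noindent{\it Step~1. The function $\ell_t^{-1/2}e^{g(t)+pW_t+\lambda_t\ell_t}$ is bounded on $(0,T]$ by a constant $C_0$.}

By (P2) we have $pW_t\le\lambda_t\ell_t$ and $\ell_t^{-1/2}\le\lambda_t\ell_t$. By Lemma~\ref{lem:window}(ii), the function is at most $1$ where $\lambda_t\ge2\Lambda$. It is bounded elsewhere by continuity. In particular $\oX$ and $\oY$ are finite.

\smallskip
\noindent{\it Step~2. We prove~\eqref{eq:C1}.}

Fix $t\le T_1$ and write $\lambda,W,\ell$ for $\lambda_t,W_t,\ell_t$. By Lemma~\ref{lem:window}(i), the interval $[t-\ell,t+\ell]$ lies in $(0,T]$. On this interval the frequency is at least $\lambda/2$, so that $W_{t+s}\ge W/2$ for $|s|\le\ell$. We apply Lemma~\ref{lem:local} to
$$
v(s):=e^{g(t)+\lambda s}u(t+s),\qquad F(s):=e^{g(t)+\lambda s}f(t+s).
$$
Since $g(t)+\lambda s\le g(t+s)+4W$, the three quantities in that lemma satisfy
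$$
N\le e^{4W}\oX,\qquad D\le2e^{4W-pW/2}\,\oY=2e^{-(q+2)W}\oY,\qquad e^{qW}O\le C_0\|Bu\|_{L^2(0,T)}.
$$
We obtain
$$
X(t)\le\tfrac12\oX+\tfrac12\oY+C_0\|Bu\|_{L^2(0,T)}.
$$
Either $\oX=X_1$, or $\oX$ is the supremum of $X$ on $(0,T_1]$. In both cases~\eqref{eq:C1} follows.

\smallskip
\noindent{\it Step~3. We prove~\eqref{eq:C2}.}

We keep the notation of Step~2 and set $\Pi:=\Pi_{[0,\lambda/2]}$. Solving backwards from $t+\ell$ gives
$$
\|\Pi u(t)\|\le e^{\lambda\ell/2}\|u(t+\ell)\|+\int_0^\ell e^{\lambda s/2}\|f(t+s)\|\,ds.
$$
The first term contributes to $Z(t)$ at most $e^{(p+4)W-\lambda\ell/2}\oX\le e^{-W}\oX$. For $0\le s\le\ell$, Lemma~\ref{lem:window}(i), (P1) and (P2) give
$$
g(t)-g(t+s)\le-\lambda s+4\eta\lambda s\le-\tfrac78\lambda s,
$$
$$
p\,(W-W_{t+s})\le pW\,\frac{\lambda-\lambda_{t+s}}\lambda\le8p\eta^2\lambda s\le\tfrac18\lambda s.
$$
The second term therefore contributes at most $\oY\int_0^\infty e^{-\lambda s/4}ds\le4\Lambda^{-1}\oY$.
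\end{proof}

\begin{lemma}\label{lem:window}
Consider an $(S,\eta)$-profile with $\eta\le1/32$, and let $0<t\le T$.

(i) We have $t>\ell_t$ and, for $|s|\le\ell_t$,
$$
|\lambda_{t+s}-\lambda_t|\le\frac{8W_t|s|}{\ell_t^2}\le\frac{\lambda_t}4,\qquad
|g(t+s)-g(t)-\lambda_ts|\le\frac{4W_ts^2}{\ell_t^2}.
$$
In particular $T_0>\ell(\Lambda)$, so that $T_1>T_0$.

(ii) If $\lambda_t\ge2\Lambda$, then $g(t)\le-8\lambda_t\ell_t$.
\end{lemma}

\begin{proof}
(i) As long as $\lambda_{t+s}$ lies in $[\lambda_t/2,2\lambda_t]$, property (P1) bounds its speed by $W_{t+s}/\ell_{t+s}^2\le8W_t/\ell_t^2$. Since $8W_t/\ell_t\le8\eta\lambda_t\le\lambda_t/4$, it cannot leave this interval for $|s|\le\ell_t$. This implies $t>\ell_t$, because $\lambda_r\to\infty$ as $r\to0$. The estimate on $g$ follows by integration.

(ii) Changing variables in the definition of $g$, we find
$$
-g(t)\ge\int_{\lambda_t/2}^{\lambda_t}\frac{\mu\,\ell(\mu)^2}{W(\mu)}\,d\mu\ge\frac{(\lambda_t\ell_t)^2}{4W_t}\ge\frac{\lambda_t\ell_t}{4\eta}.\qedhere
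$$
\end{proof}

\begin{lemma}[Estimate on one window]\label{lem:local}
For every $S\ge1$ there exists $q\ge1$ with the following property. Let $\lambda,\ell>0$ and $W\ge1$ be numbers for which the inequality in {\rm(P4)} holds, and such that $\lambda\ell\ge4(S+8)W$. Let $v'+(A-\lambda)v=F$ on $[-\ell,\ell]$, and set
$$
N:=\max\|v\|,\qquad D:=\int_{-\ell}^\ell\|F\|,\qquad O:=\Big(\frac1\ell\int_{-\ell}^\ell\|Bv\|^2\Big)^{1/2}.
$$
Then $\|v(0)\|\le e^{-6W}N+e^{qW}(O+D)$.
\end{lemma}

\begin{proof}
We may assume $N>0$. We propagate the high frequencies forwards and the low frequencies backwards, and define
$$
z(s):=e^{-(s+\ell)(A-\lambda)}\Pi_{[\lambda,\infty)}v(-\ell)+e^{(\ell-s)(A-\lambda)}\Pi_{[0,\lambda)}v(\ell).
$$
Both propagators are contractions for $|\mathrm{Re}\,s|\le\ell$. Hence $z$ is holomorphic and bounded by $2N$ in the open strip, and Duhamel's formula gives $\|v(s)-z(s)\|\le D$ for real $s$. The function $h(\zeta):=Bz(\ell\zeta)$ thus satisfies $\|h\|_{L^2(-1,1)}\le O+2D$.

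Let $m$ be the maximum of $\|h\|$ on $J:=[-1/2,1/2]$. By Cauchy's estimate, $\|h'\|\le8N$ on $[-3/4,3/4]$. Hence $\|h\|\ge m/2$ on an interval of length $m/(16N)$, which gives $m^3\le64N(O+2D)^2$. We apply the two-constants theorem to the subharmonic function $\log\|h\|$ in the slit rectangle
$$
\{|\mathrm{Re}\,\zeta|<1,\ |\mathrm{Im}\,\zeta|<S+1\}\setminus J.
$$
The harmonic measure of $J$ has a positive lower bound on $i[-S,S]$. We obtain constants $C_S\ge1$ and $0<\theta<1$, depending only on $S$, such that
\begin{equation}\label{eq:imaginary}
\sup_{|\tau|\le S\ell}\|Be^{i\tau A}z(0)\|=\sup_{|\tau|\le S}\|h(i\tau)\|\le C_SN^{1-\theta}(O+2D)^\theta.
\end{equation}

By the definition of $z$ we have $\|\Pi_{[0,3\lambda/4)}z(0)\|\le e^{-\lambda\ell/4}N$. We apply (P4) to the remaining part of $z(0)$ and use~\eqref{eq:imaginary}. This gives
$$
\|z(0)\|\le C_Se^{SW}N^{1-\theta}(O+2D)^\theta+2e^{SW-\lambda\ell/4}N.
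$$
The last term is at most $2e^{-8W}N\le e^{-7W}N$. By Young's inequality the first term is at most $e^{-7W}N+e^{q'W}(O+2D)$, where $q'$ depends only on $S$. The lemma follows, since $2e^{-7W}\le e^{-6W}$ and $\|v(0)\|\le\|z(0)\|+D$.
\end{proof}

\section{Controllability for the nonlocal heat equation}\label{sec:control}

We now assume (G), (C) or (N), and we fix an admissible Osgood weight $w$. We study solutions of $u'+Au=f$ on $[0,T]$ such that
\begin{equation}\label{eq:ineq}
\|f(t)\|\le M\|e^{-w(A)}u(t)\|\qquad\text{for almost every }t.
\end{equation}
Solutions of~\eqref{eq:adj} satisfy this with $M=\|K\|_w$. The next statement therefore contains Theorems~A(a) and~C.

\begin{theorem}\label{thm:small}
There exist $C_*,\eps_0>0$ such that, if $\eps\le\eps_0$ and $T\ge C_*\vartheta(\eps)$, then all solutions of~\eqref{eq:ineq} with $M=\eps$ satisfy
$$
\|u(t)\|\le C(t,T,\eps)\,\|Bu\|_{L^2(0,T)},\qquad0<t\le T.
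$$
\end{theorem}

We use three known estimates for the free equations.
\begin{itemize}
\item \emph{The cost of fast heat controls}~\cite{FZ,Mi2}. On a smooth bounded domain or a closed connected manifold, and for any nonempty open set $\omega$, there is $C_H>0$ such that
\begin{equation}\label{eq:heat}
\|e^{-\tau A}v\|\le e^{C_H/\tau}\|Be^{-tA}v\|_{L^2(0,\tau)},\qquad0<\tau\le1.
\end{equation}
\item \emph{The cost of fast Schr\"odinger controls}~\cite{Mi1}. In case (G) there is $C>0$ such that
\begin{equation}\label{eq:schr}
\|v\|\le e^{C/\tau}\|Be^{itA}v\|_{L^2(0,\tau)},\qquad0<\tau\le1.
\end{equation}
\item \emph{Control of quasimodes}~\cite[Theorem~2]{DJN}. In case (N), for all large $\mu$ and all $v\in D(A)$,
\begin{equation}\label{eq:resolvent}
\|v\|\le C\big(m(\mu)\|(A-\mu)v\|+\|Bv\|\big),
\end{equation}
with $m(\mu)=\mu^{-1/2}\log\mu$.
\end{itemize}
Estimates~\eqref{eq:heat} and~\eqref{eq:schr} also hold in case (C). To see this, expand $v$ in the functions $\sin(nx_d)$ and apply the estimates for $(\Omega_0,\omega_0)$ to each coefficient. The additional factors $e^{-n^2t}$ and $e^{in^2t}$ are harmless, because the first is decreasing and the second has modulus one.

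\begin{lemma}\label{lem:P4}
There exists $S\ge1$ such that, for all large $\lambda$ and all $W\ge1$, the inequality in {\rm(P4)} holds with
\begin{equation}\label{eq:ell}
\ell=\lambda^{-1/2}\ \text{in case {\rm(G)}},\quad\ell=1/W\ \text{in case {\rm(C)}},\quad\ell=\lambda^{-1/2}\log\lambda\ \text{in case {\rm(N)}}.
\end{equation}
\end{lemma}

\begin{proof}
Case (C) is~\eqref{eq:schr} with $\tau=1/W$. In case (G) we apply the observability of waves to $\phi(t)=e^{it\sqrt A}v$. Since
$$
\|\phi(t)-e^{it\sqrt\mu}v\|\le t\,\|(\sqrt A-\sqrt\mu)v\|\le t\mu^{-1/2}\|(A-\mu)v\|,
$$
we obtain~\eqref{eq:resolvent} with $m(\mu)=\mu^{-1/2}$.

We treat (G) and (N) together by the argument of Burq and Zworski~\cite{BZ}. Here $\ell=m(\lambda)$. There is $C_2\ge1$, independent of $\lambda$, such that
\begin{equation}\label{eq:allmu}
\|v\|\le C_2\big(\ell\,\|(A-\mu)v\|+\|Bv\|\big)
\end{equation}
for all $\mu\in\R$ and all $v\in D(A)$ in the range of $\Pi_{[3\lambda/4,\infty)}$. For $\mu\ge\lambda/2$ this follows from~\eqref{eq:resolvent}, since $m(\mu)\le2\ell$. For $\mu<\lambda/2$ it follows from $\|(A-\mu)v\|\ge\lambda\|v\|/4$.

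Let $S:=\pi C_2$. Let $\chi(\tau):=\cos(\pi\tau/(2S\ell))$ for $|\tau|\le S\ell$, extended by zero, and let $\psi(\tau):=\chi(\tau)e^{i\tau A}v$. Then $(A-\mu)\widehat\psi(\mu)$ is the Fourier transform of $i\chi'(\tau)e^{i\tau A}v$. We apply~\eqref{eq:allmu} to $\widehat\psi(\mu)$ and use Plancherel's theorem:
$$
\|\chi\|_{L^2}\|v\|\le C_2\ell\,\|\chi'\|_{L^2}\|v\|+C_2\|\chi\|_{L^2}\sup_{|\tau|\le S\ell}\|Be^{i\tau A}v\|.
$$
We have $C_2\ell\|\chi'\|_{L^2}=\frac12\|\chi\|_{L^2}$ and $2C_2\le e^S$. The claim follows for $v\in D(A)$, and then in general by density.
\end{proof}

We fix this $S$ and the corresponding constants $p,\eta$ of Theorem~\ref{thm:carleman}. Let $W=\beta(w+L)$ with $\beta>0$ and $L\ge0$, and let $\ell$ be given by~\eqref{eq:ell}. Then $(W,\ell)$ is an $(S,\eta)$-profile on $[\Lambda,\infty)$, provided that $\Lambda$ exceeds a fixed constant and
\begin{equation}\label{eq:profile}
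1\le W(\lambda)\le\eta\sqrt\lambda,\qquad\lambda\ge\Lambda.
\end{equation}
Indeed, (P1) follows from~\eqref{eq:weight}, (P2) from~\eqref{eq:profile}, (P3) from the Osgood condition, and (P4) from Lemma~\ref{lem:P4}.

\begin{lemma}[Absorption]\label{lem:absorb}
Consider an $(S,\eta)$-profile and $T\ge2T_0$. Assume that
\begin{equation}\label{eq:absorb}
8M\le\Lambda,\qquad M\big(e^{pW(\lambda)-w(\lambda/2)}+e^{-W(\lambda)}\big)\le\tfrac14\quad\text{for }\lambda\ge\Lambda.
\end{equation}
Then all solutions of~\eqref{eq:ineq} satisfy
$$
\oX\le C\|Bu\|_{L^2(0,T)}+2\big(1+Me^{pW(\Lambda)}\big)X_1.
$$
\end{lemma}

\begin{proof}
For $t\le T_1$ we split $u(t)$ at the frequency $\lambda_t/2$. Using~\eqref{eq:C2} and~\eqref{eq:absorb}, we get
$$
Y(t)\le Me^{pW_t-w(\lambda_t/2)}X(t)+MZ(t)\le\tfrac14\oX+\tfrac12\oY.
$$
For $t\ge T_1$ we have $\lambda_t=\Lambda$, so that $Y(t)\le Me^{pW(\Lambda)}X_1$. Hence $\oY\le\frac12\oX+Me^{pW(\Lambda)}X_1$, and we insert this into~\eqref{eq:C1}.
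\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
With $L=\log(1/\eps)$, we set
$$
\gamma:=\frac1{2C_H+4},\qquad\beta:=\min\Big\{\frac1{4p},\frac{\gamma\eta}2\Big\},\qquad\Lambda:=(\gamma L)^2,\qquad W:=\beta(w+L).
$$
In what follows $L$ is large. We have $\beta L\le\frac\eta2\sqrt\Lambda$ and $w(\lambda)\le w(1)\lambda^a$ with $a<1/2$. Hence~\eqref{eq:profile} holds, and $w(\Lambda)\le L$. In all three cases $T_0\le\beta^{-3}\vartheta(\eps)$, and we take $C_*:=2\beta^{-3}$.

Since $w(\lambda/2)\ge w(\lambda)/2$ and $pW\le(w+L)/4$, condition~\eqref{eq:absorb} holds with $M=\eps$. Moreover $\eps e^{pW(\Lambda)}\le1$. Lemma~\ref{lem:absorb} gives
\begin{equation}\label{eq:almost}
\oX\le C\|Bu\|_{L^2(0,T)}+4X_1.
\end{equation}

It remains to estimate $X_1$. Let $t\in[T_1,T]$ and $\tau:=\Lambda^{-1/2}\le\ell(\Lambda)$. By Lemma~\ref{lem:window}(i), we have $t>\tau$ and $g(t)-g(r)\le2\sqrt\Lambda$ for $r\in[t-\tau,t]$. On this interval, $u$ therefore differs from the free solution issued from $u(t-\tau)$ by at most $\eps e^{2\sqrt\Lambda-g(t)}\oX$. We apply~\eqref{eq:heat} to the free solution and use $g\le0$:
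$$
X(t)\le e^{C_H\sqrt\Lambda}\|Bu\|_{L^2(0,T)}+2\eps e^{(C_H+2)\sqrt\Lambda}\,\oX.
$$
The coefficient of $\oX$ equals $2e^{-L/2}$. Together with~\eqref{eq:almost}, this gives $\oX\le C\|Bu\|_{L^2(0,T)}$, which is the theorem.
\end{proof}

The constant in Theorem~\ref{thm:small} is uniform in $K$, and $\|K\|_w$ imposes no regularity in $(t,x')$. The usual fixed point argument therefore applies to the semilinear equation considered in~\cite{BH}.

\begin{corollary}
Let $\eps,T$ be as in Theorem~\ref{thm:small} and $\|K\|_w\le\eps$. Let $F\in C^1(\R)$ satisfy $F(0)=0$ and $|F'|\le1$. Then every initial state $y_0\in L^2(\Omega)$ of the equation $y'+Ay+K(t)F(y)=Bv$ can be driven to zero in time $T$.
\end{corollary}

\begin{proof}
Write $F(r)=G(r)r$ with $G$ continuous and $|G|\le1$. For $z\in L^2((0,T)\times\Omega)$, the kernel $K_z:=K(t,x,x')G(z(t,x'))$ satisfies $\|K_z\|_w\le\eps$. Let $\Phi(z)$ be the set of solutions of~\eqref{eq:main} with kernel $K_z$ which join $y_0$ to $0$ with a control of norm at most $C(T,T,\eps)\|y_0\|$. This set is nonempty and convex. By the energy estimate and the Aubin--Lions lemma, it lies in a fixed compact convex subset of $L^2((0,T)\times\Omega)$. The graph of $\Phi$ is closed, by dominated convergence and weak compactness of the controls. Kakutani's theorem provides a fixed point.
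\end{proof}

For large kernels we use a compactness--uniqueness argument, as in~\cite{FLZ}. It relies on the following standard fact.

\begin{lemma}\label{lem:compact}
Let $K_n(t)\to K(t)$ in operator norm, uniformly in $t$. Let $u_n,u$ solve the corresponding equations~\eqref{eq:adj} on $[t_0,T]$, with $u_n(t_0)\to u(t_0)$ weakly. Then $u_n(t)\to u(t)$ strongly for each $t>t_0$, and $u_n\to u$ in $L^2((t_0,T)\times\Omega)$.
\end{lemma}

\begin{proof}
By Gronwall's lemma we may assume $K_n=K$. Duhamel's formula gives $\|A^{1/2}u(t)\|\le C(t-t_0)^{-1/2}\|u(t_0)\|$, so that $u(t_0)\mapsto u(t)$ is a compact operator. The last assertion follows by dominated convergence.
\end{proof}

\begin{theorem}\label{thm:large}
If $\|K\|_w<\infty$ and~\eqref{eq:main} is approximately controllable in time $T'<T$, then it is null controllable in time $T$.
\end{theorem}

\begin{proof}
Let $M:=\|K\|_w$ and $W:=w/(4p)$. Since $w\to\infty$, we can choose $\Lambda$ so large that~\eqref{eq:profile} and~\eqref{eq:absorb} hold and $2T_0\le T'$. Then $t_0:=T-T'$ satisfies $0<t_0<T_1$. Lemma~\ref{lem:absorb} and Gronwall's lemma give, for solutions of~\eqref{eq:adj},
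\begin{equation}\label{eq:back}
\|u(t_0)\|\le C\big(\|Bu\|_{L^2(0,T)}+\|u(T_1)\|\big).
\end{equation}

We claim that $\|u(T_1)\|\le C\|Bu\|_{L^2(0,T)}$, which implies~\eqref{eq:obs}. If not, there are solutions with $\|u_n(T_1)\|=1$ and $\|Bu_n\|_{L^2(0,T)}\to0$. By~\eqref{eq:back}, a subsequence of $u_n(t_0)$ converges weakly. Lemma~\ref{lem:compact} yields a solution $u$ on $[t_0,T]$ with $Bu\equiv0$ and $\|u(T_1)\|=1$. But $u(t_0+\cdot)$ solves the adjoint equation for the time $T'$. This contradicts approximate controllability in time $T'$.
\end{proof}

\section{Failure of unique continuation for the nonlocal heat equation}\label{sec:failure}

In this section $\Omega\subset\R^d$ and $\omega$ are arbitrary, subject to $\Omega\setminus\overline\omega\ne\emptyset$. The weight $w$ is admissible, and $\vartheta$ is the first integral in~\eqref{eq:theta}.

\begin{theorem}\label{thm:failure}
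There exist $c,\eps_0>0$ such that the conclusion of Theorem~A(b) holds for $\eps\le\eps_0$ and $0<T<c\,\vartheta(\eps)$.
\end{theorem}

\begin{remark}[Structure of the proof]
We construct the solution of~\eqref{eq:adj} first and read the kernel off from it. A Gaussian solution of the heat equation stays away from $\omega$ during a time $\sigma$, up to a relative error $e^{-c/\sigma}$. At frequency $\lambda$, a kernel of size $\eps$ can correct this error if $1/\sigma$ is a large multiple of $w(\lambda)+L$. After the time $\sigma$ we pass to a new Gaussian of lower frequency. The total time available is the sum of the $\sigma$'s, which is comparable to $\vartheta(\eps)$. Switching between modes while one of them is negligible is the device used in the counterexamples of Pli\'s~\cite{Pl} and Meshkov~\cite{Me}.
\end{remark}

We begin with the switching argument, in a form which also serves in~\S\ref{sec:cyl}. Let $c_1,C_1>0$, $0<\kappa\le1$ and $L\ge1$. Let $1\le\lambda_0<\lambda_1<\cdots$ satisfy $\lambda_{j+1}\le64\lambda_j$. We set
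$$
w_j:=w(\lambda_j),\qquad\sigma_j:=\frac\kappa{w_j+L}.
$$
By~\eqref{eq:weight} we have $w_j\le w_{j+1}\le8w_j$ and $\sigma_j/8\le\sigma_{j+1}\le\sigma_j\le1$.

\begin{definition}
A {\bf chain of packets} consists of smooth real functions $b_j(s)>0$, $\varphi_j(s,x)$ and $r_j(s,x)$, defined for $j\ge0$, $s\in[3\sigma_j/4,9\sigma_j/4]$ and $x\in\overline\Omega$. They are required to satisfy $(\p_s-\Delta)(b_j\varphi_j)=b_jr_j$ and the following conditions.
\begin{itemize}
\item[(Q1)] $\varphi_j$ vanishes on $\omega$ and on $\p\Omega$. The $x$-supports of $\varphi_j$ and $\varphi_{j+1}$ are disjoint.
\item[(Q2)] We have $\|\varphi_j\|\ge e^{-C_1w_j}$ and
$$
\|e^{w(A)}\varphi_j\|\le e^{C_1w_j+c_1/(400\sigma_j)},\qquad\|e^{w(A)}r_j\|\le e^{C_1w_j-c_1/\sigma_j}.
$$
\item[(Q3)] For $j\ge1$ we have $\min\,(\log b_{j-1})'-\max\,(\log b_j)'\ge8c_1/\sigma_j^2$.
\end{itemize}
\end{definition}

Given $c_1$ and $C_1$, we always take
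$$
\kappa:=\min\Big\{1,\frac{c_1}{12\,(27C_1+2)}\Big\}.
$$

\begin{proposition}\label{prop:relay}
Let $L=\log(1/\eps)$ be large in terms of $c_1$ and $C_1$. Given a chain of packets and $0<T<\sum_j\sigma_j$, there is a smooth real function $u$ on $[0,T]\times\overline\Omega$ which vanishes on $\omega$ and on $\p\Omega$, and such that $u$ and $f:=\p_tu-\Delta u$ satisfy
\begin{equation}\label{eq:relay}
u(t)\ne0,\qquad3\,\|e^{w(A)}f(t)\|\,\|e^{w(A)}u(t)\|^2\le\eps\,\|u(t)\|^3
\end{equation}
for all $t$. Moreover, there is a kernel with the properties listed in Theorem~A(b).
\end{proposition}

\begin{proof}
{\it Step~1. We define $u$.}

Choose $J$ with $\sigma_0+\dots+\sigma_J\ge T$. Set $t_{J+1}:=0$ and $t_j:=t_{j+1}+\sigma_j$, so that the high frequencies come first. We regard the $j$-th packet as a function of $t$ through $s=\sigma_j+t-t_{j+1}$. It is then defined on $[t_{j+1}-\sigma_{j+1}/4,\,t_j+\sigma_j/4]$.

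We multiply the $b_j$ by positive constants so that $b_j=b_{j-1}$ at $t=t_j$, for $1\le j\le J$. By (Q3), $b_j$ is the larger of the two before $t_j$, and $b_{j-1}$ is the larger after $t_j$. Moreover,
\begin{equation}\label{eq:ratio}
\frac{\min(b_j,b_{j-1})}{\max(b_j,b_{j-1})}\le e^{-c_1/\sigma_j}\qquad\text{for }\ \sigma_j/8\le|t-t_j|\le\sigma_j/4.
\end{equation}
Let $0\le\theta_j\le1$ be a smooth cutoff function which is supported in the interval of definition above and equals $1$ on $[t_{j+1}-\sigma_{j+1}/8,\,t_j+\sigma_j/8]$. We can arrange that $|\theta_j'|\le C/\sigma_j$. For $0\le t\le T$ we set
$$
u:=\sum_{j=0}^J\theta_jb_j\varphi_j,\qquad\text{so that}\qquad f=\sum_{j=0}^J\big(\theta_jb_jr_j+\theta_j'b_j\varphi_j\big).
$$

\smallskip
\noindent{\it Step~2. We prove~\eqref{eq:relay}.}

Let $t\in[t_{j+1},t_j]$. Then $\theta_j=1$ near $t$, and at most one other index $i$ contributes. It satisfies
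$$
|i-j|=1,\qquad b_i\le b_j,\qquad w_i\le8w_j,\qquad\sigma_j/8\le\sigma_i\le8\sigma_j.
$$
If $\theta_i'(t)\ne0$, then $b_i\le e^{-c_1/\sigma_j}b_j$ by~\eqref{eq:ratio}. From (Q1) and (Q2) we obtain
\begin{equation}\label{eq:usize}
\|u\|\ge b_je^{-C_1w_j},\qquad\|e^{w(A)}u\|\le2b_je^{8C_1w_j+c_1/(50\sigma_j)},
\end{equation}
and
\begin{eqnarray*}
\|e^{w(A)}f\|&\le&b_je^{8C_1w_j}\Big(2e^{-c_1/(8\sigma_j)}+\frac C{\sigma_j}\,e^{c_1/(50\sigma_j)-c_1/\sigma_j}\Big)\\
&\le&Cb_je^{8C_1w_j-c_1/(8\sigma_j)}.
\end{eqnarray*}
Since $\frac18-\frac2{50}\ge\frac1{12}$, the choice of $\kappa$ gives
$$
\frac{\|e^{w(A)}f\|\,\|e^{w(A)}u\|^2}{\|u\|^3}\le C\exp\Big(27C_1w_j-\frac{c_1}{12\sigma_j}\Big)\le Ce^{-2L}.
$$
This is at most $\eps/3$ when $L$ is large.

\smallskip
\noindent{\it Step~3. We define the kernel.}

With the notation $(f\otimes u)v:=\langle v,u\rangle f$, we set
$$
K(T-t):=-\frac{f\otimes u+u\otimes f}{\|u\|^2}+\frac{\langle f,u\rangle}{\|u\|^4}\,u\otimes u,
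$$
where the right hand side is evaluated at $t$. This kernel is smooth and symmetric, and has rank at most two. By~\eqref{eq:relay} it satisfies $\|e^{w(A)}Ke^{w(A)}\|_{\HS}\le\eps$, and in particular $\|K\|_w\le\eps$. Since $K(T-t)u=-f$, the function $u$ solves~\eqref{eq:adj}. We have $Bu\equiv0$, while $u(0)\ne0$ and $u(T)\ne0$. Hence unique continuation and~\eqref{eq:obs} both fail.
\end{proof}

To construct packets we need two estimates. For $\psi\in C_0^\infty(\R^d)$ we define
$$
|\psi|_*:=\big\|e^{2w(1)|\zeta|^{2a}}\widehat\psi(\zeta)\big\|_{L^2(\R^d)},
$$
where the Fourier transform is normalized to be unitary.

\begin{lemma}\label{lem:spectral}
Let $\psi\in C_0^\infty(\Omega)$ and $\xi\ge1$. Then
$$
\|e^{w(A)}(\psi e^{\pm i\xi x_1})\|\le Ce^{3w(\xi^2)}|\psi|_*,\qquad\|e^{w(A+\xi^2)}\psi\|\le Ce^{2w(\xi^2)}|\psi|_*,
$$
where $C$ depends only on $a$.
\end{lemma}

\begin{proof}
For $y\ge0$ we have $e^{y/2}=\sum_n2^{-n}y^n/n!\le2\max_ny^n/n!$. Therefore
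$$
2^{-1/a}e^{y/(2a)}\le\sum_{n\ge0}\Big(\frac{y^n}{n!}\Big)^{1/a}\le e^{y/a}.
$$
Let $\gamma\ge0$ and take $y=4a\gamma\mu^a$. The middle term becomes a power series in $\mu$ with nonnegative coefficients. For $\phi\in C_0^\infty(\Omega)$ we have $\langle A^n\phi,\phi\rangle=\int|\zeta|^{2n}|\widehat\phi|^2$ for all $n$. By monotone convergence,
\begin{equation}\label{eq:moments}
\|e^{\gamma A^a}\phi\|\le2^{1/(2a)}\big\|e^{2\gamma|\zeta|^{2a}}\widehat\phi\,\big\|_{L^2(\R^d)}.
\end{equation}

Now let $\gamma:=w(\xi^2)\xi^{-2a}\le w(1)$. By~\eqref{eq:weight} and the monotonicity of $w$, we have for all $\mu\ge0$
$$
w(\mu)\le w(\xi^2)+\gamma\mu^a,\qquad w(\mu+\xi^2)\le2w(\xi^2)+\gamma\mu^a.
$$
The second estimate of the lemma follows from~\eqref{eq:moments} with $\phi=\psi$. For the first we take $\phi=\psi e^{\pm i\xi x_1}$. Its Fourier transform is a translate of $\widehat\psi$ by a vector of length $\xi$, and $(|\zeta|+\xi)^{2a}\le|\zeta|^{2a}+\xi^{2a}$.
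\end{proof}

We fix $1<\rho<1/(2a)$ and two disjoint closed balls of radius $R$ in $\Omega\setminus\overline\omega$. Let $\chi$ be a real function of Gevrey order $\rho$, supported in $\{|x|\le R\}$ and equal to $1$ on $\{|x|\le R/2\}$. We set
$$
E_s(x):=e^{-|x|^2/(4s)},\qquad c_1:=R^2/96.
$$

\begin{lemma}\label{lem:gevrey}
For all $s>0$, $1\le|\alpha|\le2$ and $|\beta|\le1$, we have
$$
|\chi E_s|_*\le Ce^{c_1/(600s)},\qquad|\p^\alpha\chi\,\p^\beta E_s|_*\le Ce^{-3c_1/s}.
$$
If $h$ is real analytic near $\{|x|\le R\}$, there exist $C_h,c_h>0$ such that
\begin{equation}\label{eq:low}
|\widehat{\chi E_sh}(\zeta)|\le C_h\,e^{c_1/(600s)-c_h|\zeta|^{1/\rho}}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $0<\delta\le R/8$ with $\delta^2/4\le c_1/600$. For $x\in\R^d$ and $z\in\C^d$ with $|z|\le\delta$, the holomorphic extension of $E_s$ satisfies
$$
|E_s(x+z)|=\exp\Big(\frac{|\mathrm{Im}\,z|^2-|x+\mathrm{Re}\,z|^2}{4s}\Big).
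$$
This is always at most $e^{c_1/(600s)}$, and it is at most $e^{-3c_1/s}$ when $|x|\ge R/2$.

Let $\psi$ be one of the three functions in the statement, and let $N$ be the corresponding one of these two bounds. Cauchy's estimates and the Leibniz rule give $|\p^\nu\psi|\le NC^{|\nu|+1}(|\nu|!)^\rho$ for all $\nu$, uniformly in $s$. Integrating by parts and optimizing over $|\nu|$, we obtain $|\widehat\psi(\zeta)|\le CNe^{-c|\zeta|^{1/\rho}}$. The lemma follows, because $1/\rho>2a$.
\end{proof}

Finally, we fix $a<a'<1/2$ and set $\Gamma:=32(8c_1+d)$. If $\lambda_0\ge L^{1/a'}$, then $w_j+L\le(w(1)+1)\lambda_j^{a'}$ for all $j$. Hence, once $\kappa$ is fixed and $L$ is large,
\begin{equation}\label{eq:large}
\lambda_0\ge L^{1/a'}\quad\Longrightarrow\quad\lambda_j\sigma_j^2\ge\Gamma\ \text{ and }\ \lambda_j\ge R^{-2}\ \text{ for all }j.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
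Let $\lambda_0\ge L^{1/a'}$ and $\lambda_j:=64^j\lambda_0$. For the $j$-th packet we put the origin at the center of the first ball if $j$ is even, and of the second ball if $j$ is odd. We set
$$
\xi:=\frac{\sigma_j\sqrt{\lambda_j}}s,\qquad b_j:=s^{-d/2}e^{\sigma_j^2\lambda_j/s},\qquad\varphi_j:=\chi E_s\cos(\xi x_1).
$$
Then (Q1) holds, and $\frac49\sqrt{\lambda_j}\le\xi\le\frac43\sqrt{\lambda_j}$. The function $b_jE_s\cos(\xi x_1)$ is the real part of the Gaussian $s^{-d/2}E_s$ translated by $2i\sigma_j\sqrt{\lambda_j}$ in the variable $x_1$. It therefore solves the heat equation, and
$$
r_j=-(E_s\Delta\chi+2\nabla\chi\cdot\nabla E_s)\cos(\xi x_1)+2\xi\,\p_1\chi\,E_s\sin(\xi x_1).
$$

We check (Q2). On the ball $|x|\le\frac12\lambda_j^{-1/2}$ we have $\varphi_j\ge1/4$ by~\eqref{eq:large}, so that $\|\varphi_j\|\ge c\lambda_j^{-d/4}$. Since $w(\xi^2)\le2w_j$, Lemmas~\ref{lem:spectral} and~\ref{lem:gevrey} give
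$$
\|e^{w(A)}\varphi_j\|\le Ce^{6w_j+c_1/(400\sigma_j)},\qquad\|e^{w(A)}r_j\|\le C\sqrt{\lambda_j}\,e^{6w_j-c_1/\sigma_j}.
$$
We have $1+\log\lambda_j\le Cw_j$ by admissibility. Hence (Q2) holds with a constant $C_1$ which does not depend on $\kappa$, $L$, $\lambda_0$ or $j$. This constant determines $\kappa$, and $L$ is chosen large afterwards.

We check (Q3). Since $-(\log b_j)'=\xi^2+d/(2s)$, its left hand side is at least
$$
\frac{16}{81}\lambda_j-\frac1{36}\lambda_j-\frac d{\sigma_j}\ge\frac{\lambda_j}6-\frac d{\sigma_j^2}.
$$
By~\eqref{eq:large}, this is at least $8c_1/\sigma_j^2$.

We have obtained a chain of packets. By the monotonicity of $w$,
\begin{equation}\label{eq:length}
\sum_j\sigma_j\ge\frac\kappa{\log64}\int_{\lambda_0}^\infty\frac{d\lambda}{\lambda(w(\lambda)+L)}.
\end{equation}
We now take $\lambda_0=L^{1/a'}$. The part of $\vartheta(\eps)$ which comes from $[1,\lambda_0]$ is at most $\log L/(a'L)$. The part which comes from $[\lambda_0,L^{1/a}]$ is at least
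$$
\Big(\frac1a-\frac1{a'}\Big)\frac{\log L}{(w(1)+1)L}.
$$
Therefore $\sum_j\sigma_j\ge c\,\vartheta(\eps)$, and Proposition~\ref{prop:relay} applies.
\end{proof}

\section{Failure of unique continuation in the cylindrical case}\label{sec:cyl}

We assume (C), and $\vartheta$ now denotes the second integral in~\eqref{eq:theta}. In~\S\ref{sec:failure} each packet lost a fixed proportion of its frequency during its lifetime. In a cylinder we can use packets which oscillate along the axis. These keep their frequency, so that consecutive frequencies can be much closer.

\begin{theorem}\label{thm:cyl}
In case {\rm(C)}, there exist $c,\eps_0>0$ such that the conclusion of Theorem~A(b) holds for $\eps\le\eps_0$ and $0<T<c\,\vartheta(\eps)$.
\end{theorem}

\begin{proof}
We write $x=(\hat x,x_d)$ and choose the two balls in $\Omega_0\setminus\overline{\omega_0}$. We use Lemmas~\ref{lem:spectral} and~\ref{lem:gevrey} in the variable $\hat x$, for the Dirichlet Laplacian $A_0$ of $\Omega_0$. Starting from an integer $n_0\ge L^{1/(2a')}$, we define
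$$
\lambda_j:=n_j^2,\qquad n_{j+1}:=n_j+\Big\lceil\frac\Gamma{n_j\sigma_j^2}\Big\rceil.
$$
By~\eqref{eq:large} we have $n_{j+1}\le3n_j$. It follows that
\begin{equation}\label{eq:gaps}
\frac{2\Gamma}{\sigma_j^2}\le\lambda_{j+1}-\lambda_j\le\frac{4\Gamma}{\sigma_j^2}+4n_j\le\frac C{\sigma_j^2}.
\end{equation}
The last inequality uses $\lambda^{1/4}=O(w(\lambda))$.

Alternating between the two balls as before, we set
$$
b_j:=s^{-(d-1)/2}e^{-\lambda_js},\qquad\varphi_j:=\chi(\hat x)E_s(\hat x)\sin(n_jx_d).
$$
Then (Q1) holds, and $r_j=-(E_s\Delta\chi+2\nabla\chi\cdot\nabla E_s)\sin(n_jx_d)$. On functions of the form $\psi(\hat x)\sin(n_jx_d)$, the operator $A$ acts as $A_0+n_j^2$. The upper bounds in (Q2) thus follow from the second estimate of Lemma~\ref{lem:spectral} and from Lemma~\ref{lem:gevrey}. The lower bound holds because $\chi E_s\ge1/2$ for $|\hat x|\le\frac12\lambda_j^{-1/2}$. Again $C_1$ is independent of $\kappa$, $L$, $\lambda_0$ and $j$. By~\eqref{eq:gaps} and $\sigma_{j-1}\le8\sigma_j$, the left hand side of (Q3) is at least
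$$
\lambda_j-\lambda_{j-1}-\frac d{\sigma_j}\ge\frac\Gamma{32\sigma_j^2}-\frac d{\sigma_j^2}=\frac{8c_1}{\sigma_j^2}.
$$

We have obtained a chain of packets. The upper bound in~\eqref{eq:gaps} gives
\begin{equation}\label{eq:lengthcyl}
\sum_j\sigma_j\ge\frac1C\sum_j\sigma_j^3(\lambda_{j+1}-\lambda_j)\ge\frac{\kappa^3}C\int_{\lambda_0}^\infty\frac{d\lambda}{(w(\lambda)+L)^3}.
\end{equation}
We take $n_0=\lceil L^{1/(2a')}\rceil$. For large $L$ we have $w(2\lambda_0)\le L$. The part of $\vartheta(\eps)$ which comes from $[1,\lambda_0]$ is then at most $8$ times the part which comes from $[\lambda_0,2\lambda_0]$. Therefore $\sum_j\sigma_j\ge c\,\vartheta(\eps)$, and Proposition~\ref{prop:relay} applies.
\end{proof}

\section{Controllability for generic kernels}\label{sec:generic}

We assume (G) or (C). Together with Theorem~\ref{thm:large}, the next statement completes the proof of Theorem~B.

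\begin{theorem}
Let $w$ be admissible.

(i) For a generic $K\in\cK_w$, equation~\eqref{eq:main} is approximately controllable in every time $T'\in(0,T]$.

(ii) If $w$ is not Osgood, then for a generic $K\in\cK_w$ it is not null controllable in any time $T'\in(0,T]$.
\end{theorem}

\begin{proof}
Let $(e_i)$ be a real orthonormal basis of eigenfunctions of $A$, chosen of product form in case (C). We call a kernel \emph{finite} if it has the form $\sum_{i,k\le N}c_{ik}(t)\,e_i\otimes e_k$ with continuous coefficients. Finite kernels are dense in $\cK_w$.

(i) We first fix $T'$. Let $\mathcal F_n$ be the set of kernels for which the adjoint equation for the time $T'$ has a solution with
$$
Bu\equiv0,\qquad\|u(0)\|\le1,\qquad\|u(T'/n)\|\ge1/n.
$$
This set is closed by Lemma~\ref{lem:compact}. Approximate controllability in time $T'$ fails exactly on $\bigcup_n\mathcal F_n$.

For a finite kernel, $u(t)$ is the sum of $e^{-tA}u(0)$ and of a combination of $e_1,\dots,e_N$. It is therefore real analytic in $\Omega$ for $t>0$, and it vanishes if $Bu(t)=0$. Hence $\mathcal F_n$ contains no finite kernel, and it has empty interior.

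Thus a generic kernel is approximately controllable in every rational time. Let $K$ be such a kernel, let $T'\le T$ be arbitrary, and let $u$ solve the adjoint equation for the time $T'$ with $Bu\equiv0$. Then $u(T'-T'')=0$ for every rational $T''\in(0,T')$. Letting $T''\to T'$, we obtain $u(0)=0$.

(ii) Null controllability in time $T'\le T$ implies null controllability in time $T$, so it is enough to consider $T$. The set of kernels which satisfy~\eqref{eq:obs} with $C=n$ is closed. To show that it has empty interior, we approximate an arbitrary finite kernel $K_0$ by kernels which violate~\eqref{eq:obs}.

Fix a small $\eps>0$. Since $w$ is not Osgood, \eqref{eq:length} and~\eqref{eq:lengthcyl} give $\sum_j\sigma_j=\infty$, however large $\lambda_0$ is. Let $u$ and $f$ be given by Proposition~\ref{prop:relay}, and set
$$
K_1(T-t):=-\frac{u\otimes\big(f+K_0(T-t)^*u\big)}{\|u\|^2}.
$$
Then $u$ solves~\eqref{eq:adj} for the kernel $K_0+K_1$, so that~\eqref{eq:obs} fails. Lemmas~\ref{lem:spectral} and~\ref{lem:gevrey}, applied to the weight $2w$, show that $e^{2w(A)}u(t)$ is bounded. Hence $e^{w(A)}u(t)$ is continuous, and $K_1\in\cK_w$. By~\eqref{eq:relay},
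\begin{equation}\label{eq:K1}
\|K_1\|_w\le\frac\eps3+C(K_0)\,\sup_t\ \frac{\|e^{w(A)}u\|}{\|u\|^2}\sum_{i\le N}|\langle u,e_i\rangle|.
\end{equation}

In case (C), the scalar products vanish once $n_0$ is large. In case (G), we apply~\eqref{eq:low} with $h=e_i$ and use~\eqref{eq:usize}. For $t\in[t_{j+1},t_j]$, the expression under the supremum in~\eqref{eq:K1} is at most
$$
C\exp\big(C(w_j+L)-c\,\lambda_j^{1/(2\rho)}\big),
$$
with constants independent of $j$ and $\lambda_0$. Since $w_j\le w(1)\lambda_j^a$ and $a<1/(2\rho)$, this tends to $0$ as $\lambda_0\to\infty$, uniformly in $j$. In both cases we obtain $\|K_1\|_w\le\eps$ for $\lambda_0$ large enough.
\end{proof}

\end{document}
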